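\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Open problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
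\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MMD}{MMD}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SO}{SO}

\title{Landscape and convergence of anisotropic repulsive\\
self-attention with two distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repulsive self-attention on the sphere is a gradient flow of the interaction
energy with kernel $e^{x^\top Dy}$. For positive definite $D$ this energy has one
minimizer and many singular stationary measures, and it has not been known
whether the latter can trap the dynamics when $D$ is anisotropic. We prove that,
if $d\geq3$ and $D$ has at most two distinct eigenvalues, then every stationary
measure other than the minimizer is a strict saddle. The size and the ratio of
the eigenvalues are arbitrary. It follows that $N$ tokens, started from almost
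any configuration, converge to a state whose distance from the minimizer tends to
zero as $N\to\infty$, and that the mean-field flow converges to the minimizer
for a dense $G_\delta$ set of initial measures. The results hold with and without
softmax normalization. The proof rests on a bound for the number of peaks of a
mixture of Bessel kernels, obtained from an index count for an elliptic equation
in the plane.
\end{abstract}

\section{Introduction}

Identifying the ground state of a particle system and showing that the particles
reach it are separate problems. For an interaction energy with a positive definite
kernel, the first is a convex problem in the space of measures. The second is not,
because particles move by transport and the energy is not convex along transport.
This difficulty is familiar from gradient flows of the maximum mean discrepancy
(cf.\ \citealp{arbel2019,chizat2026}). It also arises in the description of
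transformers as systems of interacting tokens
(cf.\ \citealp{sander2022,geshkovski2025}), where layer normalization confines the
tokens to a sphere and the learned weights make their interaction anisotropic.

Let $D\in\bbR^{d\times d}$ be symmetric and positive definite. For a probability
measure $\mu\in\cP(\Sph)$, the potential and the energy are
\begin{equation}\label{eq:energy}
U_\mu(x):=\int_{\Sph}e^{x^\top Dy}\,\mu(\dd y),
\qquad
\cE_D(\mu):=\frac12\int_{\Sph}U_\mu\dd\mu .
\end{equation}
The two standard models of repulsive self-attention are
\begin{equation}\label{eq:flow}
\partial_t\mu_t+\diver_{\Sph}(\mu_tV_{\mu_t})=0,
\qquad
V_\mu=-\nabla_{\Sph}U_\mu
\quad\text{or}\quad
V_\mu=-\nabla_{\Sph}\log U_\mu .
\end{equation}
The first is the Wasserstein gradient flow of $\cE_D$, and the second includes the
softmax normalization \citep{geshkovski2025,burger2025}. Everything below applies
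to both.

\citet{kachaiev2026} identify the unique minimizer $\mu_D$ of $\cE_D$ as a
Brownian exit law with a smooth positive density. They show that all other
stationary measures are singular, and they leave open whether the dynamics avoid
them. Convexity does not settle this. It excludes local minimizers in the weak
topology, where a small mass may jump far, but a flow can be trapped as soon as
every token sits in a well of the potential.

For $D=\lambda I$, \citet{lin2026} prove that the unnormalized flow converges from
every $L^p$ density, $p>1$. Their Lyapunov functional is the entropy, and the
argument needs the kernel to commute with the Laplacian, which fails for every
anisotropic $D$. \citet{kuehn2026} study mode selection by finitely many tokens
with anisotropic weights, in the case where the value matrix is $D$ rather than
$-D$. The closest landscape result is that of \citet{logarajah2026}, who use total
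positivity to treat Gaussian kernels on the real line, with particle weights that
are optimized along with the positions. We are not aware of an earlier global
convergence result for the repulsive dynamics with anisotropic $D\succ0$ and many
tokens.

\paragraph{Main contributions and structure of the paper.}
Our results are for the following class of matrices:
\begin{equation}\label{eq:H}
d\geq3,\qquad D\succ0,\qquad D\text{ has at most two distinct eigenvalues.}
\tag{H}
\end{equation}
It contains every positive definite rank-one perturbation of a multiple of the
identity. It involves no smallness assumption, so the temperature and the
condition number are arbitrary.
\begin{itemize}
\item We prove that every stationary measure other than $\mu_D$ is a strict
saddle. In particular, $\mu_D$ is the only local minimizer with respect to small
displacements (Section~\ref{sec:landscape}).
\item We show that $N$ tokens converge, from almost every initial configuration,
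to a state within distance $\varepsilon_N$ of $\mu_D$, where $\varepsilon_N\to0$
(Section~\ref{sec:tokens}).
\item We show that the mean-field flow converges to $\mu_D$ for a dense $G_\delta$
set of initial measures, and for every absolutely continuous initial measure whose
characteristics converge (Section~\ref{sec:meanfield}).
\item The main tool is a bound on the number of peaks of a mixture of Bessel
kernels. It replaces total positivity, which these kernels need not have
(Section~\ref{sec:kernel}).
\end{itemize}
Section~\ref{sec:stationary} reduces the problem to one variable. We do not settle
the general question: matrices with three or more distinct eigenvalues remain open,
as does the circle without a symmetry assumption. We also do not prove that the
mean-field flow converges for \emph{every} absolutely continuous initial measure.

\paragraph{Notation.}
The intrinsic gradient and Hessian on the sphere are $\nabla_{\Sph}$ and
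$\nabla^2_{\Sph}$, and $e_1,\dots,e_d$ is the standard basis. We write $F_\#\mu$
for a push-forward, $\rightharpoonup$ for weak convergence, and $W_2$, $W_\infty$
for the Wasserstein distances. In the plane, $\bu(\phi):=(\cos\phi,\sin\phi)$. The
number of sign changes of a finite sequence is counted after deleting its zeros.
The index of an isolated critical point of a function on $\bbR^2$ is the winding
number of its gradient along a small circle around that point.

\section{Properties of stationary measures}
\label{sec:stationary}

This section recalls what is needed about the minimizer and introduces
second-order stationarity. We then show that this condition forces rotational
symmetry, which under \eqref{eq:H} leaves a problem on an interval.

\begin{proposition}[The minimizer; {\citealp[Sections~2 and~3]{kachaiev2026}}]
\label{prop:minimizer}
Let $D\succ0$. The energy $\cE_D$ has a unique minimizer $\mu_D$, and $U_\mu$ is
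constant on $\Sph$ if and only if $\mu=\mu_D$. The formula
\[
\MMD_D(\mu,\nu)^2:=\iint e^{x^\top Dy}\,(\mu-\nu)(\dd x)\,(\mu-\nu)(\dd y)
\]
defines a metric for weak convergence on $\cP(\Sph)$, and
$\cE_D(\nu)-\cE_D(\mu_D)=\frac12\MMD_D(\nu,\mu_D)^2$.
\end{proposition}

A measure $\mu$ is \emph{stationary} if $\nabla_{\Sph}U_\mu=0$ on $\supp\mu$. We
call it \emph{second-order stationary} if in addition
\begin{equation}\label{eq:second}
\nabla^2_{\Sph}U_\mu(x)\succeq0\qquad\text{for every }x\in\supp\mu,
\end{equation}
and a \emph{strict saddle} if it is stationary and \eqref{eq:second} fails. Since
the kernel is smooth, $\mu_n\rightharpoonup\mu$ implies $U_{\mu_n}\to U_\mu$ in
$C^2(\Sph)$.

\begin{proposition}[Rotational symmetry]
\label{prop:symmetry}
Let $D\succ0$ and let $A$ be an antisymmetric matrix that commutes with $D$. Then
every second-order stationary measure is invariant under the rotations $e^{tA}$.
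\end{proposition}

\begin{proof}
Put $\mu^t:=(e^{tA})_\#\mu$. The kernel is unchanged when both of its arguments are
rotated by $e^{tA}$. Hence
\[
\MMD_D(\mu,\mu^t)^2
=2\int\bigl(U_\mu(x)-U_\mu(e^{tA}x)\bigr)\,\mu(\dd x)\leq C|t|^3,
\]
where the inequality is Taylor's formula combined with stationarity and
\eqref{eq:second}. By the triangle inequality and the same invariance,
\[
\MMD_D(\mu,\mu^t)\leq n\MMD_D(\mu,\mu^{t/n})\leq C^{1/2}|t|^{3/2}n^{-1/2}
\]
for every $n\geq1$. Thus $\mu^t=\mu$.
\end{proof}

\paragraph{Reduction to the latitude.}
From now on we assume \eqref{eq:H} and choose coordinates in which
\[
D=\diag(\lambda_1I_p,\lambda_2I_q),\qquad 1\leq p\leq q,\qquad p+q=d .
\]
In particular $q\geq2$. The case $\lambda_1=\lambda_2$ is allowed. Set
$G:=\SO(p)\times\SO(q)$, and let $\alpha:=\pi$ if $p=1$ and $\alpha:=\pi/2$ if
$p\geq2$. Each $G$-orbit in $\Sph$ contains exactly one point
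\[
x(\theta):=\cos\theta\,e_1+\sin\theta\,e_d,\qquad\theta\in[0,\alpha],
\]
and we call $\theta$ its \emph{latitude}.

Let $\Phi_m(r)$ be the average of $\exp(r\,e_1^\top Re_1)$ over $R\in\SO(m)$, and
let $\psi_m:=\Phi_m'/\Phi_m$. Then $\Phi_1(r)=e^r$ and $\psi_1\equiv1$. For
$m\geq2$, the function $\Phi_m$ is a normalized modified Bessel function. It is
even and entire, its even Taylor coefficients are positive, and $\psi_m$ increases
from $0$ to $1$ on $[0,\infty)$. In all cases
$\Phi_m''+(m-1)r^{-1}\Phi_m'=\Phi_m$. The \emph{reduced kernel} is
\[
k_\theta(z):=\Phi_p(z_1\cos\theta)\,\Phi_q(z_2\sin\theta),\qquad z\in\bbR^2 .
\]
If $\mu$ is $G$-invariant and $\bar\mu$ is the law of its latitude, then averaging
over orbits gives
\begin{equation}\label{eq:reduced}
U_\mu(x(\theta))=\int_{[0,\alpha]}
k_\theta(\lambda_1\cos\phi,\lambda_2\sin\phi)\,\bar\mu(\dd\phi).
\end{equation}

As a function of $\theta$, the kernel is even about $0$ and about $\alpha$. As a
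function of $z$, it is even in $z_2$, it is even in $z_1$ if $p\geq2$, and it solves
\begin{equation}\label{eq:pde}
\cL k_\theta=k_\theta,\qquad
\cL:=\partial_1^2+\frac{p-1}{z_1}\,\partial_1+\partial_2^2+\frac{q-1}{z_2}\,\partial_2 .
\end{equation}
Moreover,
\begin{align}
\nabla\log k_\theta(z)
&=\bigl(\cos\theta\,\psi_p(z_1\cos\theta),\ \sin\theta\,\psi_q(z_2\sin\theta)\bigr),
\label{eq:grad}\\
\log k_\theta(R\bu(\phi))
&=R\cos(\theta-\phi)+o(R)\qquad\text{as }R\to\infty,
\label{eq:growth}
\end{align}
uniformly in $\theta,\phi\in[0,\alpha]$.

\begin{lemma}[Linear independence]
\label{lem:independence}
The functions $k_\theta$, $\partial_\theta k_\theta$, $\partial_\theta^2k_\theta$
with $\theta\in(0,\alpha)$, together with $k_\theta$ and $\partial_\theta^2k_\theta$
with $\theta\in\{0,\alpha\}$, are linearly independent on $\bbR^2$.
\end{lemma}

\begin{proof}
Take a finite linear relation, set $z_2=0$ and expand in powers of $z_1$. The
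corresponding combination of point evaluations and derivatives then annihilates
every polynomial in $t(\theta)$, where $t=\cos\theta$ if $p=1$ and $t=\cos^2\theta$
if $p\geq2$. The function $t$ is injective on $[0,\alpha]$. It satisfies $t'\neq0$
in the interior, and $t'=0$, $t''\neq0$ at the endpoints. By Hermite interpolation,
all coefficients vanish.
\end{proof}

\section{Properties of the reduced kernel}
\label{sec:kernel}

The idea of the proof is as follows. A measure carried by $n$ interior latitudes
has a potential that is a sum of $n$ kernels. For all $n$ latitudes to lie in
wells, this sum would need $n+1$ peaks. We show that it has at most $n$.

For Gaussian mixtures on the line, a bound of this kind follows from the heat
equation \citep{carreira2003}. The usual substitute, total positivity, can fail
here. For $p=1$, write the kernel in \eqref{eq:reduced} in terms of $t=\cos\theta$
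and $t'=\cos\phi$. The mixed derivative of its logarithm at $(t,t')=(1,-1)$ is
$\lambda_1-2\lambda_2^2/q$, which is negative at low temperature.

Instead, we free the \emph{centers} $(\lambda_1\cos\phi,\lambda_2\sin\phi)$ from the
ellipse on which they lie and let them move in the sector
\[
\Sigma:=\{R\bu(\phi):R\geq0,\ 0\leq\phi\leq\alpha\}.
\]
If some change in the values of the potential cannot be produced in this way, then
a solution of \eqref{eq:pde} vanishes with its gradient at every center.
Section~\ref{sec:zeros} limits the number of such zeros, and
Section~\ref{sec:peaks} turns this into the bound on peaks by a connectedness
argument.

Counting critical points of planar elliptic solutions through their indices is
classical; see \citet{alessandrini1992}. Passing from a one-dimensional counting
problem to a planar one that is solved by degree theory also appears in the work of
\citet{oliveira2026} on point charges along a line. For that problem see also
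\citet{duan2026}.

\subsection{Singular zeros}
\label{sec:zeros}

Let $\Sigma_0$ and $\Sigma_\alpha$ be the boundary rays of $\Sigma$ in the
directions $0$ and $\alpha$, with the origin removed. The \emph{multiplicity} of a
point of $\Sigma$ is $2$ if it is interior, $1$ if it lies on
$\Sigma_0\cup\Sigma_\alpha$, and $0$ if it is the origin. A \emph{singular zero} of
$g$ is a point where $g=0$ and $\nabla g=0$.

\begin{proposition}[Number of singular zeros]
\label{prop:zeros}
Let $S\geq1$ and let $g\not\equiv0$ be a finite combination of the functions in
Lemma~\ref{lem:independence}. Suppose that $g$ is a limit in
$C^1_{\mathrm{loc}}(\bbR^2)$ of functions
\begin{equation}\label{eq:discrete}
g_n=\sum_{i=1}^Ma_ik_{\theta_i},\qquad 0<\theta_1<\dots<\theta_M<\alpha,
\end{equation}
where $M$, $a_i$, $\theta_i$ may depend on $n$ and $(a_i)$ has at most $S$ sign
changes. Then the singular zeros of $g$ in $\Sigma$ have total multiplicity at
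most $S-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: every critical point of a quotient has negative index.}
Let $\tau\in[0,\alpha]$, and let $v$ be $g/k_\tau$ or $g_n/k_\tau$. Then $v$ is
real-analytic on $\bbR^2$, has the reflection symmetries of $k_\theta$, and solves
\[
\cL v+2\nabla\log k_\tau\cdot\nabla v=0 .
\]
Assume that $v$ is not constant and let $z^0$ be a critical point. Let $P(\zeta)$ be
the lowest-order homogeneous term of $v(z^0+\zeta)-v(z^0)$, of degree $m\geq2$. Put
$p':=p$ if $z_1^0=0$ and $p':=1$ otherwise, and define $q'$ in the same way from $q$
and $z^0_2$. The terms of degree $m-2$ in the equation give
\[
\partial_1^2P+\frac{p'-1}{\zeta_1}\,\partial_1P
+\partial_2^2P+\frac{q'-1}{\zeta_2}\,\partial_2P=0 .
\]
Here $P$ is even in $\zeta_1$ if $p'>1$ and even in $\zeta_2$ if $q'>1$. Write
$P(r\bu(\phi))=r^mf(\phi)$. Up to a constant factor, $f$ is
\begin{itemize}[noitemsep]
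\item $\cos(m\phi+c)$ if $p'=q'=1$;
\item a Gegenbauer polynomial of degree $m$ in $\cos\phi$ or $\sin\phi$ if exactly
one of $p',q'$ exceeds $1$;
\item a Jacobi polynomial of degree $m/2$ in $\cos2\phi$ if both exceed $1$.
\end{itemize}
The zeros of these orthogonal polynomials are simple and lie in $(-1,1)$. So in each
case $f$ has exactly $2m$ zeros per period, all simple. The vector $(mf,f')$
therefore never vanishes, and it crosses the vertical axis $2m$ times, always
clockwise. Since
\[
\nabla P=r^{m-1}\bigl(mf\,\bu(\phi)+f'\,\bu(\phi+\pi/2)\bigr),
\]
the critical point $z^0$ is isolated and has index $1-m\leq-1$.

\emph{Step 2: the winding number at infinity.}
Consider one function \eqref{eq:discrete}, with all $a_i\neq0$, and let
$v=g_n/k_\tau$ with $\tau\in(0,\alpha)\setminus\{\theta_1,\dots,\theta_M\}$. Put
\[
b_i:=a_i\sgn(\theta_i-\tau),\qquad
\bm_i:=\sgn(\theta_i-\tau)\,\bigl(\nabla\log k_{\theta_i}-\nabla\log k_\tau\bigr),
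\]
and let $S'$ be the number of sign changes of $(b_i)$. Then
$k_\tau\nabla v=\sum_ib_ik_{\theta_i}\bm_i$. We follow this field along the arc
$z=R\bu(\phi)$, $0\leq\phi\leq\alpha$, for large $R$. Formula \eqref{eq:grad} gives
four facts.
\begin{enumerate}[(a),noitemsep]
\item All $\bm_i$ lie in the open left half-plane if $p=1$, and in the closed second
quadrant if $p\geq2$.
\item The $\bm_i$ are bounded and bounded away from zero, uniformly for large $R$.
For $p=1$, the first component is a nonzero constant. For $p\geq2$, one of $z_1,z_2$
is at least $R/\sqrt2$, and the corresponding component is close to a nonzero
constant.
\item All $\bm_i$ have argument $\pi$ at $\phi=0$ and argument $\alpha$ at
$\phi=\alpha$.
\item As $R\to\infty$, locally uniformly in $\phi\in(0,\alpha)$, the vector $\bm_i$
tends to $\sgn(\theta_i-\tau)(\bu(\theta_i)-\bu(\tau))$, which has argument
$(\pi+\theta_i+\tau)/2$.
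\end{enumerate}
Fix small windows of angles around the midpoints $(\theta_i+\theta_{i+1})/2$.
Outside the windows, by \eqref{eq:growth} and (b), the term whose $\theta_i$ is
nearest to $\phi$ is exponentially larger than the others. Inside the $i$th window,
the terms $i$ and $i+1$ dominate. By (d), the vector $\bm_{i+1}$ lies there at an
angle $\gamma_i+o(1)$ counterclockwise from $\bm_i$, where
$\gamma_i:=(\theta_{i+1}-\theta_i)/2\in(0,\pi/2)$. Thus the two terms cannot cancel,
and the field does not vanish on the arc.

Across the $i$th window, the field stays within an angle $o(1)$ of the convex cone
spanned by $b_i\bm_i$ and $b_{i+1}\bm_{i+1}$, and it passes from the first edge to
the second. Its argument therefore changes by $\gamma_i+o(1)$ if $b_ib_{i+1}>0$, and
by $\gamma_i-\pi+o(1)$ otherwise. Compare this with the field
$\sum_i|b_i|k_{\theta_i}\bm_i$, whose argument changes by exactly $\alpha-\pi$ along
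the arc because of (a) and (c). We find that the argument of $\nabla v$ changes by
$\alpha-\pi-\pi S'+o(1)$.

The circle of radius $R$ consists of $2\pi/\alpha$ reflected copies of the arc, and
each contributes the same amount. The winding number of $\nabla v$ along all large
circles is thus $-S'$ if $p=1$ and $-1-2S'$ if $p\geq2$. By Step~1, the function $v$
has at most $S'$, respectively $1+2S'$, critical points in $\bbR^2$.

\emph{Step 3: passage to the limit.}
For each large $n$, delete the zero coefficients of $g_n$. Choose $\tau_n$ between two
consecutive points $\theta_i$ whose coefficients have opposite signs, or in
$(0,\theta_1)$ if there are none. Then $S'\leq S-1$. Along a subsequence,
$\tau_n\to\tau\in[0,\alpha]$ and $g_n/k_{\tau_n}\to v:=g/k_\tau$ in
$C^1_{\mathrm{loc}}$.

If $v$ is constant, then $g$ has no zeros. Otherwise each critical point of $v$ has
nonzero index, so every neighborhood of it contains a critical point of
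$g_n/k_{\tau_n}$ for large $n$. Hence $v$ has at most $S-1$ critical points if $p=1$,
and at most $2S-1$ if $p\geq2$.

A singular zero of $g$ is a critical point of $v$, and so are its reflections. If
$p=1$, a singular zero of multiplicity $j\geq1$ gives $j$ critical points. If $p\geq2$,
it gives $2j$, and the origin is one more critical point by symmetry. The claim
follows in both cases.
\end{proof}

\subsection{The number of peaks}
\label{sec:peaks}

A \emph{mixture} is a function
\[
F(\theta)=\sum_jw_jk_\theta(z_j),\qquad\theta\in[0,\alpha],
\]
with finitely many weights $w_j>0$ and distinct centers $z_j\in\Sigma$. An
\emph{admissible variation} of $F$ changes the weights, moves the interior centers
in the plane, and moves the centers on $\Sigma_0\cup\Sigma_\alpha$ along their rays.
Suppose that a functional $\Lambda$, acting in the variable $\theta$, annihilates all
first-order admissible variations. Then $g(z):=\Lambda(\theta\mapsto k_\theta(z))$
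vanishes at every center, and so do its derivatives in the admissible directions. On
the rays, its normal derivative vanishes by symmetry. Therefore
\begin{equation}\label{eq:dual}
\text{every nonzero center of }F\text{ is a singular zero of }g .
\end{equation}

A \emph{pattern} is a list of points $0<\theta_1<\dots<\theta_M<\alpha$, $M\geq2$,
labelled alternately \emph{high} and \emph{low}. A function \emph{fits} the pattern if
its value at each high point is strictly larger than its values at the neighboring
points. A center is \emph{free} for the pattern if it is the origin, or lies on
$\Sigma_0$ while $\theta_1$ is low, or lies on $\Sigma_\alpha$ while $\theta_M$ is
low. All other centers are \emph{counted}.

\begin{theorem}[Number of peaks]
\label{thm:peaks}
A mixture that fits a pattern with $H$ high points has at least $H$ counted centers.
\end{theorem}

\begin{proof}
We use induction on $M$. The function $\theta\mapsto k_\theta(z)$ is constant for
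$z=0$, decreasing for $z\in\Sigma_0$, and increasing for $z\in\Sigma_\alpha$. So if
$M=2$, a mixture with only free centers does not fit. Now let $M\geq3$ and assume the
theorem for all shorter patterns.

\emph{Step 1: a consequence of the induction hypothesis.}
Let $J$ be a nonempty proper subset of the high points. We claim that a mixture $F$
which, at each point of $J$, exceeds its values at the neighboring points has at
least $|J|$ counted centers.

Form a new pattern whose high points are those of $J$. Between two consecutive ones,
take as low point the point of the old pattern where $F$ is smallest. Add as low points
the left neighbor of the first point of $J$ and the right neighbor of the last, when
these exist. The new pattern has at least two points and is fitted by $F$. It is a
proper subset of the old one, since otherwise the labels would agree and $J$ would
contain all high points. An end that was low is still low, so free centers remain free.
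The induction hypothesis proves the claim.

Suppose now that the theorem fails for a mixture with $L$ centers. Let $\cZ$ be the
open convex set of vectors $y\in(0,\infty)^M$ that fit the pattern. Let $\cI$ be the set
of $y\in\cZ$ for which there is a mixture $F$ with at most $L$ centers, of which at most
$H-1$ are counted, such that
\begin{equation}\label{eq:slack}
F(\theta_i)=y_i\ \text{ at the high points},\qquad
F(\theta_i)\leq y_i\ \text{ at the low points}.
\end{equation}
Then $\cI$ is nonempty, and every such $F$ fits the pattern.

\emph{Step 2: $\cI$ is open.}
Let $y\in\cI$ and let $F$ be as in \eqref{eq:slack}.

If $\theta_1$ is high, then $F$ has no center on $\Sigma_0$. Otherwise, deleting
$\theta_1$ would make that center free and leave $H-1$ high points but at most $H-2$
counted centers, contrary to the induction hypothesis. If $\theta_1$ is low, then $F$
does have a center on $\Sigma_0$. Otherwise, deleting $\theta_1$ would change neither
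$H$ nor the number of counted centers, which is again a contradiction. The same holds at
the right end.

The counted centers are thus exactly the interior ones. There are $H-1$ of them: this
follows from Step~1 if $H\geq2$ and is trivial if $H=1$. If $\ell$ of the two ends are
low, the centers have total multiplicity at least
\[
2(H-1)+\ell=M-1 .
\]

We claim that first-order admissible variations of $(F(\theta_i))_{i\leq M}$ fill
$\bbR^M$. If not, they are annihilated by some $a\in\bbR^M\setminus\{0\}$. The function
$g=\sum_ia_ik_{\theta_i}$ is nonzero by Lemma~\ref{lem:independence} and satisfies
\eqref{eq:dual}. But Proposition~\ref{prop:zeros} with $S=M-1$ bounds the total
multiplicity by $M-2$. This proves the claim.

By the submersion theorem, every vector near $(F(\theta_i))_i$ is attained by an
admissible variation of $F$. Adding the fixed slack $y_i-F(\theta_i)$ shows that $\cI$
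contains a neighborhood of $y$.

\emph{Step 3: limits of points of $\cI$.}
Let $y^n\in\cI$ converge to some $y\in[0,\infty)^M$, and let $F_n$ be corresponding
mixtures. Passing to a subsequence, we may assume the following. The number of centers
is constant, and each center is always free or always counted. Each center either
converges or escapes to infinity with a limiting direction. Finally, each of the bounded
nonnegative vectors $(w_j^nk_{\theta_i}(z_j^n))_i$ converges.

If a center converges, so does its weight, and a limit of free centers is free. Let $F$
be the sum of the limits of these terms. It is a mixture or zero.

If a center escapes in the direction $\phi$, then by \eqref{eq:growth} its limit vector is
supported on the points $\theta_i$ nearest to $\phi$. These are one point or two
consecutive points, so at most one of them is high. If the center is free, the only such
point is a low end of the pattern.

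Let $s\leq H-1$ be the number of escaping counted centers. We have shown that
\begin{equation}\label{eq:limit}
\begin{gathered}
F(\theta_i)\leq y_i\ \text{ for all }i,\text{ with equality at no fewer than }H-s
\text{ high points},\\
\text{and }F\text{ has at most }H-1-s\text{ counted centers}.
\end{gathered}
\end{equation}

\emph{Step 4: conclusion.}
Suppose that $y\in\cZ$ in Step~3. If $s\geq1$, then \eqref{eq:limit} contradicts Step~1,
applied to $H-s$ high points at which equality holds. So $s=0$ and $y\in\cI$. Thus $\cI$ is
nonempty, open and relatively closed in the connected set $\cZ$, and so $\cI=\cZ$.

Now apply Step~3 to the vectors $y^n$ that equal $1$ at the high points and $1/n$ at the
low points, $n\geq2$. By \eqref{eq:limit}, the limit $F$ vanishes at a low point. Since the
kernel is positive, $F\equiv0$. But $F$ equals $1$ at no fewer than $H-s\geq1$ high points.
This contradiction completes the induction.
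\end{proof}

\section{Energy landscape}
\label{sec:landscape}

We can now prove the main result. Theorem~\ref{thm:peaks} concerns strict wells, whereas
\eqref{eq:second} allows the Hessian to vanish. A second use of
Proposition~\ref{prop:zeros} removes this degeneracy.

\begin{theorem}[Strict saddle property]
\label{thm:main}
Assume \eqref{eq:H}. Then $\mu_D$ is the only second-order stationary measure. Equivalently,
every other stationary measure is a strict saddle.
\end{theorem}

\begin{proof}
The potential of $\mu_D$ is constant, so $\mu_D$ is second-order stationary. Suppose that
$\mu\neq\mu_D$ is second-order stationary as well.

\emph{Step 1: the potential is a mixture.}
By Proposition~\ref{prop:symmetry}, the measure $\mu$ is $G$-invariant. The analytic function
$F(\theta):=U_\mu(x(\theta))$ is not constant, by Proposition~\ref{prop:minimizer}, so it has
finitely many critical points in $[0,\alpha]$. Hence the latitude law is a finite sum
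$\bar\mu=\sum_jw_j\delta_{\phi_j}$ with $w_j>0$. Say that $n$ of the $\phi_j$ lie in
$(0,\alpha)$ and that $\ell\in\{0,1,2\}$ are endpoints.

By \eqref{eq:reduced}, $F$ is a mixture with centers
$z_j=(\lambda_1\cos\phi_j,\lambda_2\sin\phi_j)$. Because $\lambda_1,\lambda_2>0$, the center
$z_j$ is interior when $\phi_j$ is, lies on $\Sigma_0$ when $\phi_j=0$, and lies on
$\Sigma_\alpha$ when $\phi_j=\alpha$. The centers therefore have total multiplicity $2n+\ell$.
Since $\theta\mapsto x(\theta)$ is a geodesic,
\[
F'(\phi_j)=0,\qquad F''(\phi_j)\geq0\qquad\text{for all }j .
\]

\emph{Step 2: the wells can be made strict.}
Keep the points $\phi_j$ fixed. On the admissible variations $\tilde F$ of $F$, consider the maps
\[
\Psi_1:=\bigl(\tilde F'(\phi_j)\bigr)_{\phi_j\in(0,\alpha)},\qquad
\Psi_2:=\bigl(\tilde F''(\phi_j)\bigr)_j .
\]
We claim that their differentials at $F$ satisfy no relation
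\begin{equation}\label{eq:relation}
b^\top\!\dd\Psi_1+a^\top\!\dd\Psi_2=0
\qquad\text{with }(a,b)\neq0\text{ and all }a_j\geq0 .
\end{equation}
Given such a relation, put $b_j:=0$ at the endpoints and
\[
g:=\sum_j\bigl(a_j\,\partial_\theta^2k_\theta+b_j\,\partial_\theta k_\theta\bigr)
\big|_{\theta=\phi_j}.
\]
Then $g\not\equiv0$ by Lemma~\ref{lem:independence}, and $g$ satisfies \eqref{eq:dual}.

We approximate $g$ by finite differences with a small step $h$. At an interior point
$\phi_j$, use central differences. The coefficients at $\phi_j-h$, $\phi_j$, $\phi_j+h$ are
\[
\frac{a_j}{h^2}-\frac{b_j}{2h},\qquad-\frac{2a_j}{h^2},\qquad\frac{a_j}{h^2}+\frac{b_j}{2h}.
\]
For small $h$, the signs of the nonzero ones form a subsequence of $(+,-,+)$, whether $a_j>0$
or $a_j=0$. At $\phi_j=0$, evenness in $\theta$ gives
\[
\partial_\theta^2k_\theta\big|_{\theta=0}=\lim_{h\to0}\frac{2}{3h^2}\,(k_{2h}-k_h),
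\]
with signs $(-,+)$. At $\phi_j=\alpha$ we get $(+,-)$ in the same way. The whole coefficient
sequence thus has at most $2n+\ell$ sign changes, and the approximations converge to $g$ in
$C^1_{\mathrm{loc}}$. Proposition~\ref{prop:zeros} bounds the total multiplicity of the singular
zeros of $g$ by $2n+\ell-1$. This contradicts \eqref{eq:dual} and proves the claim.

Taking $a=0$ in \eqref{eq:relation} shows that $\dd\Psi_1$ is onto. By the claim and Gordan's
theorem of the alternative, there is a direction in $\ker\dd\Psi_1$ along which every component
of $\dd\Psi_2$ is strictly positive. Move a short distance in this direction inside the manifold
$\{\Psi_1=0\}$. We obtain a mixture $\tilde F$, with centers of the same types as those of $F$,
such that
\[
\tilde F'(\phi_j)=0,\qquad\tilde F''(\phi_j)>0\qquad\text{for all }j .
\]
At the endpoints, the first condition holds by evenness.

\emph{Step 3: counting peaks.}
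Every $\phi_j$ is a strict local minimum of $\tilde F$. The set $[0,\alpha]\setminus\{\phi_j\}_j$
has $n+1$ connected components. In each of them choose a point of $(0,\alpha)$ where $\tilde F$ is
larger than at the adjacent $\phi_j$, and label it high. Label the $\phi_j$ low, after moving those
that are endpoints slightly into the interior.

This is a pattern with $n+1$ high points, and $\tilde F$ fits it. A center on $\Sigma_0$ or
$\Sigma_\alpha$ occurs only when the corresponding end is low, so such centers are free. Hence
$\tilde F$ has only $n$ counted centers, contrary to Theorem~\ref{thm:peaks}.
\end{proof}

\paragraph{Local minimizers for small displacements.}
The distance $W_\infty$ allows each particle to move only a short way. It was used to study local
minimizers of interaction energies by \citet{balague2013}, from whom we take the following argument.

\begin{corollary}
\label{cor:local}
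Assume \eqref{eq:H}. Then $\mu_D$ is the only local minimizer of $\cE_D$ with respect to $W_\infty$.
\end{corollary}

\begin{proof}
Let $\mu$ be a local minimizer and let $x\in\supp\mu$. Suppose that there are points $y$ arbitrarily
close to $x$ with $U_\mu(y)<U_\mu(x)$. For such a $y$, choose a small ball $B$ around $x$ on which
$U_\mu>U_\mu(y)$. The measure $\mu+\varepsilon(\mu(B)\delta_y-\mu|_B)$ is $W_\infty$-close to $\mu$,
and it has smaller energy for small $\varepsilon>0$. This is impossible, so $x$ is a local minimum of
$U_\mu$. Thus $\mu$ is second-order stationary, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
The assumption $d\geq3$ serves only to make $q\geq2$, so that Proposition~\ref{prop:symmetry} yields
evenness in $z_2$. For $d=2$ and any $D\succ0$, the same proof with $\Phi_p(r)=e^r$ and
$\Phi_q(r)=\cosh r$ gives Theorem~\ref{thm:main} among measures that are symmetric about an eigenvector
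of $D$.
\end{remark}

\begin{problem*}
Does Theorem~\ref{thm:main} hold for every $D\succ0$?
\end{problem*}

With three distinct eigenvalues, Proposition~\ref{prop:symmetry} leaves two variables. Counting peaks is
then unlikely to be enough, since Gaussian mixtures in two variables can already have more modes than
components \citep{carreira2003b}.

\section{Long-time behavior}
\label{sec:dynamics}

We now draw the consequences for the dynamics. The field $V_\mu$ is smooth in $x$ and Lipschitz in $\mu$.
Hence \eqref{eq:flow} has a unique solution $\mu_t=(X_t)_\#\mu_0$, where $X_t$ is the flow of $V_{\mu_t}$,
and $\mu_t$ depends weakly continuously on $\mu_0$. The energy does not increase along solutions. We use
the following form of the standard cone argument for avoiding saddles.

\begin{lemma}[Avoidance of saddles]
\label{lem:avoid}
Let $X_t$ be the flow of a smooth time-dependent vector field $V_t$ on a compact manifold, and suppose that
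$V_t\to V$ in $C^1$ as $t\to\infty$. Assume that at each zero $y$ of $V$, the linearization $\nabla V(y)$ is
self-adjoint for some inner product. Then for almost every $x$ the following holds: if $X_t(x)\to y$, then
$V(y)=0$ and $\nabla V(y)$ has no positive eigenvalue.
\end{lemma}

\begin{proof}
The limit of a trajectory is a zero of $V$. Let $y$ be a zero at which $A:=\nabla V(y)$ has a positive
eigenvalue, and work in a chart in which $A$ is symmetric. Let $c$ be its smallest positive eigenvalue. Write
$\xi=\xi^++\xi^-$ for the splitting into the positive and the nonpositive spectral subspaces. Choose an open
ball $\cO$ around $y$ and a time $T_0$ such that $\|\nabla V_t-A\|\leq c/4$ on $\cO$ for $t\geq T_0$.

Let $\xi(t)$ be the difference of two trajectories that stay in $\cO$ for all $t\geq T$, where $T\geq T_0$.
Put $Q:=|\xi^+|^2-|\xi^-|^2$. Whenever $Q>0$,
\[
\dot Q\geq2c\,|\xi^+|^2-\frac c2\,|\xi|^2\geq c\,|\xi^+|^2\geq c\,Q .
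\]
Since $Q$ is bounded, $Q(T)\leq0$. The positions of all such trajectories at time $T$ therefore lie on a
Lipschitz graph over the nonpositive subspace, which is a null set. Its preimage under the diffeomorphism
$X_T$ is also null. It remains to take the union over integers $T$ and over countably many balls $\cO$ that
cover the zeros with a positive eigenvalue.
\end{proof}

\subsection{Finitely many tokens}
\label{sec:tokens}

For $\bx=(x_1,\dots,x_N)\in(\Sph)^N$, put $\mu_\bx:=N^{-1}\sum_i\delta_{x_i}$ and $E_N(\bx):=\cE_D(\mu_\bx)$. On
empirical measures, \eqref{eq:flow} becomes the token dynamics
\begin{equation}\label{eq:tokens}
\dot x_i=V_{\mu_\bx}(x_i),\qquad i=1,\dots,N .
\end{equation}
To pass from the landscape to the dynamics we combine {\L}ojasiewicz's theorem with saddle avoidance, as
\citet{geshkovski2025} do in the attractive case.

\begin{theorem}[Convergence of the tokens]
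\label{thm:tokens}
Assume \eqref{eq:H}. There are numbers $\varepsilon_N\to0$, depending only on $D$, with the following property.
For almost every initial configuration in $(\Sph)^N$, the solution of \eqref{eq:tokens} converges to a
configuration $\bx^\infty$ with
\[
W_2(\mu_{\bx^\infty},\mu_D)\leq\varepsilon_N .
\]
The same bound holds for every local minimizer of $E_N$.
\end{theorem}

\begin{proof}
The gradient of $E_N$ in $x_i$ is $N^{-1}\nabla_{\Sph}U_{\mu_\bx}(x_i)$. So \eqref{eq:tokens} is the gradient flow
of $E_N$ for the Riemannian metric $N^{-1}\sum_i|v_i|^2$ in the unnormalized case, and
$N^{-1}\sum_iU_{\mu_\bx}(x_i)|v_i|^2$ in the normalized case. The function and the metrics are real-analytic. Every
trajectory of an analytic gradient flow on a compact analytic manifold converges \citep{lojasiewicz1984}.

Let $\mathcal C_N$ be the set of critical points of $E_N$ with positive semidefinite Hessian. It contains all local
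minimizers. By Lemma~\ref{lem:avoid}, it also contains the limit of almost every trajectory. Define
\[
\varepsilon_N:=\sup_{\bx\in\mathcal C_N}W_2(\mu_\bx,\mu_D).
\]

Take $\bx\in\mathcal C_N$, and move the single token $x_i$ along a geodesic with unit initial velocity $v$. The second
derivative of $E_N$ along this path is
\[
\frac1N\,\nabla^2_{\Sph}U_{\mu_\bx}(x_i)[v,v]
+\frac1{N^2}\bigl(v^\top Dv+(v^\top Dx_i)^2\bigr)e^{x_i^\top Dx_i},
\]
and it is nonnegative. With $C:=(\|D\|+\|D\|^2)e^{\|D\|}$, where $\|D\|$ is the operator norm, we obtain
\begin{equation}\label{eq:almost}
\nabla_{\Sph}U_{\mu_\bx}=0,\qquad
\nabla^2_{\Sph}U_{\mu_\bx}\succeq-\frac CN\,I\qquad\text{on }\supp\mu_\bx .
\end{equation}

Now let $\bx^N\in\mathcal C_N$, and let $\mu$ be the weak limit of $\mu_{\bx^N}$ along a subsequence $N\to\infty$. The
potentials converge in $C^2$, and every point of $\supp\mu$ is a limit of tokens. By \eqref{eq:almost}, the measure
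$\mu$ is second-order stationary, so $\mu=\mu_D$ by Theorem~\ref{thm:main}. Since $\cP(\Sph)$ is compact,
$\varepsilon_N\to0$.
\end{proof}

\begin{remark}
The compactness argument is unchanged if the dynamics use symmetric matrices $D_N\to D$, with any number of distinct
eigenvalues. So for each $\varepsilon>0$, all matrices in a neighborhood of $D$ bring sufficiently many tokens to within
$\varepsilon$ of $\mu_D$ from almost every initial configuration. The argument gives no rate for $\varepsilon_N$.
\end{remark}

\subsection{The mean-field flow}
\label{sec:meanfield}

Some initial measures, such as the singular stationary ones, do not converge to $\mu_D$. The first part of the next theorem
says that these are exceptional in the sense of Baire. The other two parts address a point raised by
\citet[Section~4.1]{kachaiev2026}: absolute continuity at all finite times does not by itself exclude a singular limit.

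\begin{theorem}[Convergence of the mean-field flow]
\label{thm:meanfield}
Assume \eqref{eq:H}, and let $\mu_t$ solve \eqref{eq:flow}.
\begin{enumerate}[(i)]
\item The set of $\mu_0$ for which $\mu_t\rightharpoonup\mu_D$ is a dense $G_\delta$ subset of $\cP(\Sph)$ in the weak
topology.
\item If $\mu_0$ is absolutely continuous and $X_t(x)$ converges as $t\to\infty$ for $\mu_0$-almost every $x$, then
$\mu_t\rightharpoonup\mu_D$. This applies in particular when
$\int_0^\infty\|V_{\mu_t}\|_{L^2(\mu_t)}\dd t<\infty$.
\item If $\mu_0$ is absolutely continuous and $G$-invariant, and $\mu_t$ has a weak limit, then that limit is $\mu_D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $m\geq1$, let $\cO_m$ be the set of $\mu_0$ such that $\cE_D(\mu_t)<\cE_D(\mu_D)+1/m$ for some $t$. It is open, by
continuous dependence on $\mu_0$. By Theorem~\ref{thm:tokens} and the weak continuity of $\cE_D$, it contains $\mu_\bx$ for
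all large $N$ and almost every $\bx\in(\Sph)^N$. These measures are dense, so $\cO_m$ is dense. By Baire's theorem,
$\bigcap_m\cO_m$ is a dense $G_\delta$ set. Since the energy does not increase, Proposition~\ref{prop:minimizer} shows that this
intersection is exactly the set of initial measures with $\mu_t\rightharpoonup\mu_D$.

(ii) Let $X_\infty$ be the limit map and put $\mu:=(X_\infty)_\#\mu_0$. Then $\mu_t\rightharpoonup\mu$, and so
$V_{\mu_t}\to V_\mu$ in $C^1$. At a zero of $V_\mu$, its linearization is a negative multiple of $\nabla^2_{\Sph}U_\mu$. Since
$\mu_0$ is absolutely continuous, Lemma~\ref{lem:avoid} gives $\nabla_{\Sph}U_\mu=0$ and $\nabla^2_{\Sph}U_\mu\succeq0$ at
$\mu$-almost every point. By continuity, both hold on all of $\supp\mu$, and Theorem~\ref{thm:main} gives $\mu=\mu_D$. Finally, if
the integral in (ii) is finite, then $\mu_0$-almost every characteristic has finite length, by Fubini's theorem and the
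Cauchy--Schwarz inequality.

(iii) By uniqueness, every $\mu_t$ is $G$-invariant. Each characteristic therefore moves along a meridian, and its latitude solves a
scalar equation. Suppose that $\mu_t\rightharpoonup\mu\neq\mu_D$. The analytic function $\theta\mapsto U_\mu(x(\theta))$ is then not
constant, so it has finitely many critical points in $[0,\alpha]$. At any other latitude the velocity eventually has a fixed sign, so
from some time on that latitude can be crossed in only one direction. Hence the latitude of every characteristic converges, and so does
the characteristic itself. By (ii), $\mu=\mu_D$, a contradiction.
\end{proof}

\end{document}
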